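\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oE}{\overline{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Asymptotic vanishing of syzygies via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's asymptotic vanishing theorem for syzygies of projective varieties, which was conjectured by Ein and Lazarsfeld. A finite projection reduces the problem to a single projective space, where it is settled by restricting to a hyperplane and using the dominance of highest weights. The proof works in every characteristic, allows singular varieties and arbitrary coherent sheaves, and gives an explicit constant.
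\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed, with no restriction on its characteristic. Consider a projective variety $X$ of dimension $n$, a coherent sheaf $B$, and a very ample line bundle $L$ on $X$. The \emph{Koszul cohomology group} $K_{p,q}(X,B;L)$ is the middle cohomology of the complex
$$
\wedge^{p+1}H^0(L)\otimes H^0(B\otimes L^{q-1})\to
\wedge^{p}H^0(L)\otimes H^0(B\otimes L^{q})\to
\wedge^{p-1}H^0(L)\otimes H^0(B\otimes L^{q+1}).
$$
It records the minimal $p$-th syzygies of degree $p+q$ of the module $\bigoplus_t H^0(B\otimes L^t)$ over $\Sym H^0(L)$. We are interested in these groups for the line bundles
$$
L_d:=\sO_X(dA+P),\qquad d\gg 0,
$$
where $A$ and $P$ are Cartier divisors and $A$ is ample.

\medskip

Green \cite{Green1,Green2} began the systematic study of Koszul cohomology. His theorems on curves and on Veronese embeddings, and the theorem of Ein--Lazarsfeld \cite{EL1} on smooth complex varieties, give vanishing for $q\geq 2$ in a range of $p$ that is linear in $d$. Ottaviani--Paoletti \cite{OP} showed that for $q=2$ one cannot do better than a linear range, even on $\nP^2$. Later, for $X$ smooth, $B$ a line bundle and $1\leq q\leq n$, Ein--Lazarsfeld \cite[Theorem 4.1]{EL2} found constants $C_1,C_2>0$ with
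$$
K_{p,q}(X,B;L_d)\neq 0\quad\text{for } C_1d^{q-1}\leq p\leq h^0(L_d)-1-C_2d^{n-1} \text{ and } d\gg0.
$$
They conjectured that the exponent $q-1$ is optimal \cite[Conjecture 7.1]{EL2}, and Park proved this in \cite[Theorem 1.1]{Park1}. Our aim is a simpler proof of Park's theorem. We obtain it in the following explicit form, where $(n)_i:=n(n-1)\cdots(n-i+1)$.

\begin{theorem}\label{thm:main}
Let $X$ be an $n$-dimensional projective variety, $B$ a coherent sheaf on $X$, and $L_d=\sO_X(dA+P)$ with $A$ ample and $P$ arbitrary. Choose $a\geq 1$ such that $\sO_X(aA)$ is globally generated. Let $2\leq q\leq n+1$, and let $C$ be any number with
$$
0<C<\frac{1}{a^{q-1}\,(n)_{q-1}}.
$$
Then for all sufficiently large $d$,
$$
K_{p,q}(X,B;L_d)=0\quad\text{for } 0\leq p\leq Cd^{q-1}.
$$
\end{theorem}

Thus $C$ depends only on $n$, $q$ and $a$. The remaining data affect only how large $d$ must be. The statement in \cite{Park1} also lists $q=1$ as a trivial case. There the range of $p$ does not grow with $d$, and the literal assertion amounts to $K_{0,1}(X,B;L_d)=0$. This holds for large $d$ exactly when $B$ is globally generated; see Remark \ref{rem:q=1}.

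\medskip

The only earlier proof that we know has two parts. Raicu \cite[Appendix]{Raicu} reduces the theorem to line bundles on a product of three projective spaces, using multigraded resolutions. Park treats such products by viewing $\nP^n$ as a symmetric product of $\nP^1$ and passing to the cover $\nP^{n-1}\times\nP^1\to\nP^n$. He splits a tautological bundle, constructs an exact sequence of kernel bundles by means of divided powers, and controls the resulting K\"unneth components by induction.

We need neither products nor symmetric products. Write $M_L$ for the kernel of the evaluation map $H^0(L)\otimes\sO_X\to L$. A finite map $X\to\nP^n$ reduces Theorem \ref{thm:main} to the following statement.

\begin{theorem}\label{thm:proj}
Let $n,m\geq 1$, let $U$ be a finite dimensional vector space, and put $E:=U\otimes M_{\sO_{\nP^n}(m)}$. For integers $1\leq i\leq n$ and $k,b\geq 0$,
$$
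H^i\big(\nP^n,(\wedge^kE)(b)\big)\neq 0\quad\Longrightarrow\quad k\geq i+\frac{(b+1)\,m^{i-1}}{(n)_i}.
$$
\end{theorem}

The factor $U$ adds no work to the proof, and it lets us handle the divisor $P$ on a single projective space.

\medskip

Here is the idea of the proof of Theorem \ref{thm:proj}. Take $b$ as large as possible. Then the group comes entirely from $H^{i-1}$ on a hyperplane $Y$. On $Y$, the bundle $E$ is the sum of the analogous bundle $\oE$ and a trivial bundle, so $H^{i-1}(Y,(\wedge^j\oE)(b+1))\neq 0$ for some $j\leq k$. Now the group we started with is a representation of all of $\GL_{n+1}$, and not merely of the stabilizer of $Y$. Since highest weights are dominant, this improves $j\leq k$ to
$$
j\leq nk/m.
$$
So each time the cohomological degree drops by one, the exterior degree is divided by at least $m/n$. This is the source of the power $m^{i-1}$.

\medskip

Several ingredients come from earlier work. The splitting of a kernel bundle along a divisor is \cite[Lemma 3.12]{EL2}. Together with the connecting map from the divisor, it is used to prove \emph{nonvanishing} in \cite[Section 3]{EL2} and \cite[Section 3]{Park2}. Noether normalization is used for nonvanishing in \cite{EEL}. We pass from line bundles to coherent sheaves by a free resolution, as Raicu does. Filtering a wedge power and inducting on dimension follows \cite{Park1}, and our inequality \eqref{eq:key} is the counterpart of Park's degree estimate on $\nP^1$. The new points are the derivation of this inequality from one hyperplane by a weight argument, and the reduction to one projective space.

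\medskip

Section \ref{sec:prelim} recalls three standard facts. Both theorems are proved in Section \ref{sec:asyvan}, which ends by recovering Park's effective bound for products of projective spaces. Section \ref{sec:open} raises a question about the constant.

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new. We include the short arguments to keep the paper self-contained.

\subsection{Koszul Cohomology}
The groups $K_{p,q}$ are computed by kernel bundles as follows.

\begin{proposition}[{cf. \cite[Section 3]{EL2}}]\label{prop:koszul}
Let $B$ be a coherent sheaf and $L$ a very ample line bundle on a projective variety $X$. Let $q\geq 2$, and suppose that $H^i(X,B\otimes L^t)=0$ for $i>0$ and $1\leq t\leq q-1$. Then for all $p\geq 0$,
$$
K_{p,q}(X,B;L)\cong H^{q-1}(X,\wedge^{p+q-1}M_L\otimes B\otimes L).
$$
\end{proposition}

\begin{proof}
The Koszul complex is spliced together from the sequences of vector bundles
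$$
0\longrightarrow\wedge^{k+1}M_L\longrightarrow\wedge^{k+1}H^0(L)\otimes\sO_X\longrightarrow\wedge^kM_L\otimes L\longrightarrow 0,
$$
which stay exact after tensoring with $B\otimes L^t$. Hence $K_{p,q}(X,B;L)$ is the cokernel of
$$
\wedge^{p+1}H^0(L)\otimes H^0(B\otimes L^{q-1})\longrightarrow H^0(\wedge^pM_L\otimes B\otimes L^q).
$$
By the hypothesis, the connecting maps identify this cokernel with $H^i(\wedge^{p+i}M_L\otimes B\otimes L^{q-i})$ for $i=1,\ldots,q-1$ in turn.
\end{proof}

\begin{remark}\label{rem:q=1}
The group $K_{0,1}(X,B;L_d)$ is the cokernel of $H^0(B)\otimes H^0(L_d)\to H^0(B\otimes L_d)$. If $B$ is globally generated, it vanishes for $d\gg0$, by Serre vanishing for the kernel of $H^0(B)\otimes\sO_X\to B$. Conversely, suppose that it vanishes for some $d$ such that $B\otimes L_d$ is globally generated. Then $H^0(B)\otimes L_d\to B\otimes L_d$ is surjective, so $B$ is globally generated.
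\end{remark}

\subsection{Filtrations of Wedge Powers}
An exact sequence $0\to F'\to F\to F''\to 0$ of vector bundles induces a filtration
\begin{equation}\label{eq:filt}
0=F_{-1}\subseteq F_0\subseteq\cdots\subseteq F_k=\wedge^kF,\qquad F_j/F_{j-1}=\wedge^{k-j}F'\otimes\wedge^jF'',
\end{equation}
where $F_j$ is the image of $\wedge^{k-j}F'\otimes\wedge^jF$; see \cite[Exercise II.5.16]{Hartshorne}. The quotients are locally free, so the filtration may be tensored with any coherent sheaf. If the sequence is equivariant for a group action, so is the filtration. If the sequence splits, so does each inclusion $F_{j-1}\subseteq F_j$.

\subsection{Highest Weights}\label{subsec:weights}
Let $V$ be a vector space with basis $x_0,\ldots,x_n$, where $n\geq1$. Put
$$
\ell:=\Bbbk x_0,\qquad \oV:=V/\ell,\qquad \Gamma:=\{g\in\GL(V)\mid g\ell=\ell\}.
$$
All representations below are finite dimensional and rational. A representation of $\GL(\oV)$ has \emph{degree $e$} if each scalar $t\in\Bbbk^*$ acts on it by $t^e$. We regard it as a representation of $\Gamma$ through $\Gamma\to\GL(\oV)$. For $c\in\mathbb{Z}$, we write $\ell^c$ for the $c$-th tensor power of the character $\ell$ of $\Gamma$.

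The next lemma is a form of the classical fact that highest weights are dominant; see \cite[Section 31]{Humphreys}.

\begin{lemma}\label{lem:weight}
Let $T$ be a representation of $\GL(V)$, and $R$ a representation of $\GL(\oV)$ of degree $e$. If there is a nonzero $\Gamma$-equivariant map $\varphi\colon\ell^{c}\otimes R\to T$, then $e\leq nc$.
\end{lemma}

\begin{proof}
Since $R$ is spanned by eigenvectors of the diagonal torus, there is an eigenvector $u$ with $v:=\varphi(x_0^c\otimes u)\neq 0$. Its weight $(w_1,\ldots,w_n)$ has sum $e$, so it is enough to show that $w_s\leq c$ for each $s$. Let $\SL_2$ act on $\langle x_0,x_s\rangle$ and fix the other basis vectors. The matrix $\left(\begin{smallmatrix}t&1\\0&t^{-1}\end{smallmatrix}\right)$ lies in $\Gamma$ and acts diagonally on $\oV$, so it multiplies $v$ by $t^{c-w_s}$. Hence for all $t\in\Bbbk^*$,
$$
\begin{pmatrix}1&0\\t&1\end{pmatrix}v
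=\begin{pmatrix}t^{-1}&-1\\1&0\end{pmatrix}\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix}v
=t^{c-w_s}\begin{pmatrix}t^{-1}&-1\\1&0\end{pmatrix}v.
$$
The left side is a nonzero polynomial in $t$ with coefficients in $T$. The right side is $t^{c-w_s}$ times a polynomial in $t^{-1}$. Therefore $c-w_s\geq0$.
\end{proof}

\section{Asymptotic Vanishing Theorem}\label{sec:asyvan}

We first prove a lemma on restriction to a hyperplane. Iterating it gives Theorem \ref{thm:proj}, from which we deduce Theorem \ref{thm:main}.

\subsection{Restriction to a Hyperplane}
Keep the notation of Subsection \ref{subsec:weights}. Let $\nP^n=\nP(V)$, so that $H^0(\sO_{\nP^n}(1))=V$, and let $Y=\nP(\oV)$ be the hyperplane $x_0=0$. Fix $m\geq1$ and a finite dimensional vector space $U$, and put
\begin{align*}
E&:=\ker\big(U\otimes S^mV\otimes\sO_{\nP^n}\to U\otimes\sO_{\nP^n}(m)\big)=U\otimes M_{\sO_{\nP^n}(m)},\\
\oE&:=\ker\big(U\otimes S^m\oV\otimes\sO_{Y}\to U\otimes\sO_{Y}(m)\big)=U\otimes M_{\sO_Y(m)}.
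\end{align*}
With the trivial action on $U$, these bundles are equivariant for $\GL(V)$ and $\GL(\oV)$, respectively. The cohomology groups of their twisted wedge powers are therefore representations of these groups.

\begin{lemma}\label{lem:key}
Let $i\geq1$. Suppose that $H^i(\nP^n,(\wedge^kE)(b))\neq0$ and $H^i(\nP^n,(\wedge^kE)(b+1))=0$. Then there is an integer $j\geq0$ such that $H^{i-1}(Y,(\wedge^j\oE)(b+1))\neq0$ and
\begin{equation}\label{eq:key}
k\geq j+1+\frac{jm+b+1}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $N:=H^i(\nP^n,(\wedge^kE)(b))$ and $R_j:=H^{i-1}(Y,(\wedge^j\oE)(b+1))$. A scalar $t\in\GL(\oV)$ acts trivially on $Y$, by $t^m$ on the fibers of $\oE$, and by $t$ on those of $\sO_Y(1)$. So $R_j$ has degree $jm+b+1$.

Tensor the $\Gamma$-equivariant sequence $0\to\ell\otimes\sO_{\nP^n}(-1)\to\sO_{\nP^n}\to\sO_Y\to0$ with $(\wedge^kE)(b+1)$. By the hypotheses, the $\Gamma$-equivariant connecting map
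$$
\delta\colon H^{i-1}\big(Y,(\wedge^kE|_Y)(b+1)\big)\longrightarrow\ell\otimes N
$$
is surjective and nonzero.

On $Y$, the evaluation map factors through the surjection $U\otimes S^mV\to U\otimes S^m\oV$. The kernel of this surjection is $\ell\otimes W$, where $W:=U\otimes S^{m-1}V$. This gives a $\Gamma$-equivariant exact sequence
\begin{equation}\label{eq:restr}
0\longrightarrow\ell\otimes W\otimes\sO_Y\longrightarrow E|_Y\longrightarrow\oE\longrightarrow0.
\end{equation}
Any linear section of $S^mV\to S^m\oV$ splits \eqref{eq:restr} as a sequence of bundles. The splitting need not be equivariant, but it shows that each step of the filtration \eqref{eq:filt} of $\wedge^kE|_Y$ gives a short exact sequence in cohomology, after any twist. Hence the source of $\delta$ has an increasing filtration by $\Gamma$-subrepresentations with quotients
$$
\ell^{k-j}\otimes\wedge^{k-j}W\otimes R_j,\qquad j=0,\ldots,k.
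$$

Let $j$ be the first step on which $\delta$ is nonzero. Then $\delta$ induces a nonzero map from the $j$-th quotient to $\ell\otimes N$, or equivalently a nonzero $\Gamma$-equivariant map
$$
\ell^{k-j-1}\otimes R_j\longrightarrow\Hom(\wedge^{k-j}W,N).
$$
In particular $R_j\neq0$. Both $W$ and $N$ are representations of $\GL(V)$, so Lemma \ref{lem:weight} applies. It gives $jm+b+1\leq n(k-j-1)$, which is \eqref{eq:key}.
\end{proof}

\subsection{Case of Projective Space}
We prove Theorem \ref{thm:proj} by induction on $i$, for all $n\geq i$ at once. Increasing $b$ only strengthens the conclusion. So by Serre vanishing we may assume that $b$ is the largest integer with $H^i(\nP^n,(\wedge^kE)(b))\neq0$. Take $j$ as in Lemma \ref{lem:key}.

If $i=1$, then \eqref{eq:key} gives $k\geq1+(b+1)/n$, as required. If $i\geq2$, the induction hypothesis on $Y\cong\nP^{n-1}$ gives
$$
j\geq i-1+\frac{(b+2)\,m^{i-2}}{(n-1)_{i-1}}.
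$$
Since $n\cdot(n-1)_{i-1}=(n)_i$, it follows from \eqref{eq:key} that
$$
k\geq (j+1)+\frac{m}{n}\,j\geq i+\frac{(b+1)\,m^{i-1}}{(n)_i}.
$$
This proves Theorem \ref{thm:proj}. \qed

\subsection{General Case}
We now prove Theorem \ref{thm:main}. Choose $n+1$ general sections of $\sO_X(aA)$. They have no common zero, so they define a morphism
$$
f\colon X\longrightarrow\nP^n=\nP(V)\quad\text{with } f^*\sO_{\nP^n}(1)=\sO_X(aA).
$$
It is finite because $A$ is ample. For a sheaf $F$ on $X$, write $F(m):=F\otimes\sO_X(maA)$.

It suffices to treat $d$ in one residue class modulo $a$. Fix $e$ in this class so large that $Q:=L_e$ is globally generated and, with $U:=H^0(X,Q)$, the multiplication map
\begin{equation}\label{eq:mult}
U\otimes S^mV\longrightarrow H^0(X,Q(m))
\end{equation}
is surjective for all $m\geq0$. This is possible because, for any $e_0$ in the class, $\bigoplus_{m\geq0}H^0(X,L_{e_0}(m))$ is a finitely generated $\Sym V$-module. Write $d=e+am$ with $m\gg0$, so that $L:=L_d=Q(m)$. Put $E:=U\otimes M_{\sO_{\nP^n}(m)}$ and $k:=p+q-1$.

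\medskip

Let $\widetilde M$ be the kernel of the composite of the two surjections
$$
U\otimes S^mV\otimes\sO_X\longrightarrow U\otimes\sO_X(m)\longrightarrow Q(m)=L.
$$
Their kernels are $f^*E$ and $M_Q(m)$, so there is an exact sequence
\begin{equation}\label{eq:tilde}
0\longrightarrow f^*E\longrightarrow\widetilde M\longrightarrow M_Q(m)\longrightarrow0.
\end{equation}
Since \eqref{eq:mult} is surjective, $\widetilde M$ is also the direct sum of $M_L$ and a trivial bundle. Proposition \ref{prop:koszul} applies for $d\gg0$ by Serre vanishing. It shows that $K_{p,q}(X,B;L)$ is a direct summand of $H^{q-1}(X,\wedge^k\widetilde M\otimes B\otimes L)$.

Filter $\wedge^k\widetilde M$ by means of \eqref{eq:tilde} and \eqref{eq:filt}, and push forward by the finite map $f$. By the projection formula, $K_{p,q}(X,B;L)$ vanishes provided that
\begin{equation}\label{eq:goal}
H^{q-1}\big(\nP^n,\wedge^{k-s}E\otimes\sG_s\otimes\sO_{\nP^n}((s+1)m)\big)=0\quad\text{for }0\leq s\leq k,
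\end{equation}
where $\sG_s:=f_*(\wedge^sM_Q\otimes B\otimes Q)$.

\medskip

The coherent sheaves $\sG_s$ do not depend on $m$ or $p$, and only finitely many of them are nonzero. By the Hilbert syzygy theorem, each has a finite resolution by finite direct sums of line bundles on $\nP^n$. Fix such resolutions, and an integer $c$ such that all line bundles in them have degree at least $-c$. Tensoring the resolutions with $(\wedge^{k-s}E)((s+1)m)$ and breaking them into short exact sequences, we see that \eqref{eq:goal} can fail only if
$$
H^i\big(\nP^n,(\wedge^{k-s}E)(b)\big)\neq0\quad\text{for some }0\leq s\leq k,\quad q-1\leq i\leq n,\quad b\geq m-c.
$$
Assume that $m\geq\max\{c,n\}$. Then $b\geq0$, and $m^{i-1}/(n)_i$ is nondecreasing for $1\leq i\leq n$. By Theorem \ref{thm:proj}, such a nonvanishing forces
$$
p+q-1\geq k-s\geq i+\frac{(b+1)\,m^{i-1}}{(n)_i}>q-1+\frac{(m-c)\,m^{q-2}}{(n)_{q-1}}.
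$$
Consequently, for large $d$ in our residue class,
$$
K_{p,q}(X,B;L_d)=0\quad\text{for }0\leq p\leq\frac{(m-c)\,m^{q-2}}{(n)_{q-1}}.
$$
Here $m=(d-e)/a$, and $c,e$ are fixed. So the upper bound is asymptotic to $d^{q-1}/(a^{q-1}(n)_{q-1})$, and it exceeds $Cd^{q-1}$ for $d\gg0$. This proves Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:products}
Although products of projective spaces were not needed above, the same argument recovers \cite[Theorem 1.2]{Park1}. Let $X=\nP^{n_1}\times\cdots\times\nP^{n_h}$, $L=\sO(d_1,\ldots,d_h)$ and $B=\sO(b_1,\ldots,b_h)$. Put $d:=\min d_\nu$ and $b:=\min b_\nu$, and assume that $d\geq1$ and $d+b\geq0$. Then for $q\geq2$,
$$
K_{p,q}(X,B;L)=0\quad\text{for }0\leq p<\frac{(d+b+1)\,d^{q-2}}{n_1!\cdots n_h!}.
$$
By Proposition \ref{prop:koszul}, this is the case $i=q-1$, $c=d+b$ of the following claim: if $i\geq1$ and $c_1,\ldots,c_h\geq c\geq0$, then
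$$
H^i\big(X,(\wedge^kM_L)(c_1,\ldots,c_h)\big)\neq0\quad\Longrightarrow\quad k\geq i+\frac{(c+1)\,d^{i-1}}{n_1!\cdots n_h!}.
$$

To prove the claim, raise $c_1,\ldots,c_h$ one at a time in cyclic order. By Serre vanishing, we may assume that the group is nonzero but vanishes when a certain $c_\nu$ is raised by one. Write $X=Z\times\nP(V)$ and $L=L_Z\boxtimes\sO(d_\nu)$, where $\nP(V)$ is the $\nu$-th factor, and let $\GL(V)$ act trivially on $Z$ and its line bundles. Put $Y:=Z\times\nP(\oV)$, $U:=H^0(Z,L_Z)$ and $m:=d_\nu$. Then $H^0(L)=U\otimes S^mV$ and $H^0(L|_Y)=U\otimes S^m\oV$. So \eqref{eq:restr} and its splitting hold with $M_L$ and $M_{L|_Y}$ in place of $E$ and $\oE$, and a scalar $t$ acts on the fibers of $M_{L|_Y}$ by $t^m$. The proof of Lemma \ref{lem:key} therefore applies unchanged. It gives $j\geq0$ with
$$
H^{i-1}\big(Y,(\wedge^jM_{L|_Y})(c_1,\ldots,c_\nu+1,\ldots,c_h)\big)\neq0
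\quad\text{and}\quad k\geq j+1+\frac{jd+c+1}{n_\nu}.
$$
This settles $i=1$. Passing from $X$ to $Y$ divides $n_1!\cdots n_h!$ by $n_\nu$, so the claim follows by induction on $i$, discarding any factor that has become a point.
\end{remark}

\section{Open Problems}\label{sec:open}

For $q=n+1$ and $a=1$, the bound $1/n!$ in Theorem \ref{thm:main} cannot be increased. Indeed, take $X=\nP^n$, $B=\sO_{\nP^n}(-n-1)$ and $L=\sO_{\nP^n}(d)$. The bundle $M_L$ has determinant $L^{-1}$ and rank $r\sim d^n/n!$. For $d\gg0$, Proposition \ref{prop:koszul} gives $K_{r-n,n+1}(X,B;L)\cong H^n(\nP^n,B)\neq0$.

\medskip

For fixed $q$ and large $n$, one expects more. The vanishing range that Ein--Lazarsfeld conjecture for Veronese embeddings \cite[Section 7]{EL2} does not depend on $n$. For $q=2$ and $B=\sO_{\nP^n}$ it is the conjecture of Ottaviani--Paoletti \cite{OP}, which Vu \cite{Vu} has recently proved for $d=4$ in characteristic zero.

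\begin{problem}
In characteristic zero, can the constant $C$ in Theorem \ref{thm:main} be chosen to depend only on $q$ and $a$?
\end{problem}

In our proof, $n$ enters the constant at one point, where the inequalities $w_s\leq c$ of Lemma \ref{lem:weight} are summed over $s$. A better lower bound for the highest weights of the representations $R_j$ would therefore improve $C$.

\begin{thebibliography}{99}

\bibitem{EEL} L. Ein, D. Erman and R. Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. \textbf{3} (2016), 211--222.

\bibitem{EL1} L. Ein and R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

\bibitem{EL2} L. Ein and R. Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012), 603--646.

\bibitem{Green1} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

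\bibitem{Green2} M. Green, \emph{Koszul cohomology and the geometry of projective varieties. II}, J. Differential Geom. \textbf{20} (1984), 279--289.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.

\bibitem{Humphreys} J. E. Humphreys, \emph{Linear algebraic groups}, Grad. Texts in Math. \textbf{21}, Springer, 1975.

\bibitem{OP} G. Ottaviani and R. Paoletti, \emph{Syzygies of Veronese embeddings}, Compositio Math. \textbf{125} (2001), 31--37.

\bibitem{Park1} J. Park, \emph{Asymptotic vanishing of syzygies of algebraic varieties}, Comm. Amer. Math. Soc. \textbf{2} (2022), 133--148.

\bibitem{Park2} J. Park, \emph{Asymptotic nonvanishing of syzygies of algebraic varieties}, arXiv:2305.15802.

\bibitem{Raicu} C. Raicu, \emph{Representation stability for syzygies of line bundles on Segre--Veronese varieties}, J. Eur. Math. Soc. \textbf{18} (2016), 1201--1231.

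\bibitem{Vu} T. Vu, \emph{Fourth Veronese embeddings of projective spaces}, arXiv:2612.47758.

\end{thebibliography}

\end{document}
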